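# A short proof of the Palka–Koras theorem on singular $\mathbb Q$-homology planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palka and Koras proved that a $\mathbb Q$-homology plane of negative Kodaira dimension has smooth locus of non-general type. We give a short, computer-free proof based on the canonical cover.

## 1. Introduction

We work over $\mathbb C$. A *$\mathbb Q$-homology plane* is a normal algebraic surface $S'$ with $H^i(S',\mathbb Q)=0$ for $i>0$. Let $S_0$ be its smooth locus and $S\to S'$ a resolution. The logarithmic Kodaira dimension of $S'$ is $\bar\kappa(S')=\bar\kappa(S)$.

**Theorem** (Palka–Koras [PK]). *If $S'$ is a $\mathbb Q$-homology plane with $\bar\kappa(S')=-\infty$, then $\bar\kappa(S_0)\le 1$.*

**Previous work.** Koras and Russell proved this for the quotient surfaces arising in the linearization of $\mathbb C^*$-actions on $\mathbb C^3$ [KR1], and then for contractible surfaces with quotient singularities [KR2]. The only proof of the general case that I know is in [PK]. It bounds the resolution graph of the singularity and shows that the boundary is a fork. It then eliminates the remaining configurations using Hamburger–Noether pairs and several computer searches.

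**What is new.** The statement is unchanged and the proof is new. It enumerates no graphs and uses no result of [PK], [KR1] or [KR2]. Suppose that $\bar\kappa(S)=-\infty$ and $\bar\kappa(S_0)=2$. Then $S$ has an $\mathbb A^1$-ruling, and we argue as follows.

1. A maximum principle on the fibres of the ruling gives a nowhere vanishing logarithmic pluricanonical form on $S_0$ (Proposition A).
2. Counting the roots of a polynomial shows that a function on $S$ which extends to a morphism on the completion cannot have two multiple fibres (Proposition B).
3. A root of the form in step 1 gives a nonzero class in $H^2$ of a cyclic cover $Y\to S'$. An Euler characteristic count then forces $H^1(Y)\ne0$ (Proposition C).
4. From $H^1(Y)\neq0$ we construct a function that contradicts step 2.

**Credit.** Lemmas 1 and 2 are known, and I include their proofs for completeness. The ruling is also central in [KR2] and [PK]. Step 4 follows the classical principle that the first cohomology of cyclic covers tends to come from pencils with multiple fibres (de Franchis, Beauville, Arapura [A]). The cohomology of canonical covers has recently been used for a different problem in [QHD].

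## 2. Results used

Write $e$ for the topological Euler characteristic. For a constructible subset $U$ of a surface with quotient singularities, put
$$e_{\rm orb}(U)=e(U)-\sum_{x\in U}\Big(1-\frac1{|G_x|}\Big),$$
where $G_x$ is the local fundamental group of the surface at $x$.

**(Ruling)** (Fujita, Miyanishi–Sugie, Russell; see [R] and [M, Ch. 2, Theorem 2.1.1].) Let $D$ be a connected simple normal crossing (snc) divisor on a smooth projective surface $X$. If $\kappa(K_X+D)=-\infty$, then $X\setminus D$ contains a dense open subset of the form (curve) $\times\,\mathbb A^1$.

In the next three statements, $(W,\Delta)$ is a projective dlt surface pair with $\Delta$ reduced. Such a $W$ has only quotient singularities.

**(MMP)** [KM, §3.7]. If $K_W+\Delta$ is big, then successively contracting curves $C$ with $C^2<0$ and $(K_W+\Delta)\cdot C<0$ leads, through dlt pairs, to a pair with nef and big log canonical divisor.

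**(Adjunction)** [K, §§3.3, 4.1]. If $C\not\subset\Delta$ is an irreducible curve with normalization $\nu\colon C^\nu\to C$, then
$$(K_W+\Delta+C)\cdot C=2g(C^\nu)-2+\sum_{x\in C^\nu}d_x .$$
Here $d_x\ge 1-1/|G_{\nu(x)}|$, and $d_x\ge1$ if $\nu(x)\in\Delta\cup\operatorname{Sing}C$.

**(BMY)** (Kobayashi–Nakamura–Sakai; see [Ko] and [L, Theorem 0.1].) If $K_W+\Delta$ is nef and big, then $3e_{\rm orb}(W\setminus\Delta)\ge (K_W+\Delta)^2>0$.

**(Log forms)** [D, 3.2.13–14]. On a smooth variety, a nonzero regular form with logarithmic poles along the boundary of an snc completion is closed and has nonzero cohomology class.

Everything else we use is textbook surface theory and topology. In particular, quotient surface singularities are rational, $\mathbb Q$-factorial and log terminal. Their links are rational homology spheres, their exceptional divisors are trees of rational curves, and the Gorenstein ones are Du Val.

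## 3. Two standard lemmas

From now on we assume, for a contradiction, that
$$\bar\kappa(S)=-\infty,\qquad \bar\kappa(S_0)=2 .$$
Complete $S'$ to a normal surface $X'$ by adding an snc divisor $D$ along which $X'$ is smooth. Let $\rho\colon X\to X'$ resolve the singular points, with snc exceptional divisor $E$. Thus $S=X\setminus D$ and $S_0=S\setminus E$. We regard divisors supported on $D$ as living on both $X$ and $X'$.

The first lemma is due to Fujita [F] in the smooth case and to Palka [P] in general.

**Lemma 1.** *The curve $D$ is connected, its components span $H^2(X',\mathbb Q)$, and it is the support of an effective ample divisor on $X'$. In particular, $S'$ is affine.*

*Proof.* By duality, $H^i(X',S')\cong H_{4-i}(D)$ with rational coefficients. The exact sequence of the pair shows that $H_0(D)\cong H^4(X')=\mathbb Q$ and that $H_2(D)\to H^2(X')$ is onto.

Since $E$ is negative definite, we can add an effective $\mathbb Q$-divisor supported on $E$ to an ample divisor on $X$ so that the sum $M$ is orthogonal to all components of $E$. Then $M\cdot C>0$ for every irreducible curve $C\not\subset E$. The class of $M$ comes from $H^2(X,E)=H^2(X')$. Hence $M\equiv M_+-M_-$, where $M_\pm$ are effective, supported on $D$ and without common components. In particular, every curve on $X'$ meets $D$.

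The divisor $M_+$ is nonzero and has positive degree on each of its components. This property persists if we add a small multiple of a new component of $D$ meeting the support. As $D$ is connected, we reach such a divisor with support $D$. It is ample on $X'$ by the Nakai–Moishezon criterion. ∎

The second lemma collects the usual consequences of (BMY); compare [MT], [GM] and [P].

**Lemma 2.**

(a) *$S'$ has only quotient singularities.*

(b) *$S'$ contains no closed curve homeomorphic to $\mathbb C$.*

(c) *$K_{X'}+D=P+N$, where $P$ is nef, $N$ is an effective $\mathbb Q$-divisor supported on $D$, and $P$ has degree zero on each component of $N$.*

*Proof.* Let $Z$ be the set of non-quotient singular points or, once (a) is proved, a curve as in (b). Put $U=S'\setminus Z$. Blow up $X'$ outside $U$ to obtain a completion $W$ of $U$ that is smooth along the snc divisor $\Delta=W\setminus U$. The smooth locus of $U$ is open in $S_0$, so $K_W+\Delta$ is big.

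Run (MMP), keeping the same letters at each stage. Let $\Delta_0$ be the connected component of $\Delta$ containing the preimage of $D$. By Lemma 1 it is not negative definite, so it is never contracted to a point. By the same lemma, it meets every curve not contained in $\Delta$.

Suppose a step contracts a curve $C\not\subset\Delta$. Then $(K_W+\Delta+C)\cdot C<0$, so (Adjunction) gives $g(C^\nu)=0$ and $\sum d_x<2$. Since $C$ meets $\Delta_0$, it meets $\Delta$ at only one point. Moreover $C\setminus\Delta\cong\mathbb A^1$ and
$$e_{\rm orb}(C\setminus\Delta)\ge 2-\sum d_x>0 .$$
The step removes this curve from $W\setminus\Delta$, so it lowers $e_{\rm orb}(W\setminus \Delta)$.

Such steps do not touch the other connected components of $\Delta$. None of those components can be contracted entirely, since that would recreate a non-quotient singularity. Hence a step contracting a component of $\Delta$ leaves $W\setminus\Delta$ unchanged. Applying (BMY) at the end gives
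$$0<e_{\rm orb}(U)\le e(U)=1-e(Z).$$
This proves (a) and then (b).

Finally take $Z=\emptyset$ and $(W,\Delta)=(X',D)$. By (b), only components of $D$ are contracted. So (c) holds with $P$ the pullback of the final log canonical divisor. ∎

By (a) we have $H^1(E,\mathbb Q)=0$, so $H^1(S,\mathbb Q)=0$ and therefore $b_1(X)=0$.

## 4. Two consequences of the ruling

By (Ruling), $S$ contains a cylinder. The closure of a general line of the cylinder meets $D$ by Lemma 1, so that line is closed in $S$. The projection of the cylinder therefore has no base points in $S$. After blowing up over $D$, it extends to a $\mathbb P^1$-fibration
$$\pi\colon X\to\mathbb P^1$$
whose general fibre $F$ satisfies $F\cdot D=1$. Thus $D$ consists of a section $H$ and of *vertical* curves, meaning components of fibres of $\pi$. After blowing down, we may assume that $D$ contains no vertical $(-1)$-curve. We fix this completion; Lemmas 1 and 2 apply to it.

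Since $K_X+D+E$ is big and $(K_X+D)\cdot F=-1$, we have $E\cdot F>0$. Hence no fibre of $\pi$ lies in $D$, and so **$D-H$ is negative definite**.

The section $H$ and the vertical curves are smooth and rational, cross normally, and form a tree. We root this tree at $H$, placed at the top, so that each vertical curve $V$ has a *parent*. The *branches below $V$* are the connected components of the union of the curves strictly below $V$.

**Lemma 3.** *All but at most one of the branches below a vertical curve $V$ can be blown down to smooth points.*

*Proof.* In the fibre containing $V$, contract $(-1)$-curves other than $V$ for as long as possible. In the end, $V$ is either the whole fibre or its only $(-1)$-curve. In the second case, the union of $H$ and the fibre remains snc after contracting $V$. So $V$ has at most two neighbours, and one of them is its parent. ∎

Call a vertical curve a *twig curve* if it and all the curves below it lie in $D$. The branches below a twig curve contain no $(-1)$-curve, so by Lemma 3 there is at most one such branch. Thus **a twig curve meets at most two other components of $D$**.

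**Lemma 4** (maximum principle). *Let $\Theta$ be a nef $\mathbb R$-divisor supported on $D$, with $\Theta\cdot V=0$ for every twig curve $V$. Then $\Theta$ is effective.*

*Proof.* The coefficient of $H$ is $\Theta\cdot F\ge0$. For a vertical curve $V$, let $m_V$ be its multiplicity in its fibre, and let $\theta_V$ be its coefficient in $\Theta$. Thus $\theta_V=0$ if $V\not\subset D$.

Suppose the parent $V'$ of $V$ is vertical. Let $F_V$ be the part of the fibre, with multiplicities, supported on $V$ and the curves below it. Then $F_V\cdot V=-m_{V'}$ and $F_V\cdot V'=m_V$, and $F_V$ is orthogonal to $H$ and to all other vertical curves. Hence
$$\frac{\theta_{V'}}{m_{V'}}-\frac{\theta_V}{m_V}=\frac{\Theta\cdot F_V}{m_Vm_{V'}}\ge0. \tag{1}$$

If $V$ is not a twig curve, then $V$ or some curve below it has coefficient zero, so $\theta_V\geq0$ by (1). If $V$ is a twig curve, its parent is vertical, because no fibre lies in $D$, and equality holds in (1). So $\theta_V/m_V$ equals the corresponding ratio for the first non-twig curve above $V$, which is nonnegative. ∎

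**Proposition A.** *For some $n>0$, there is a section $\Omega$ of $n(K_{X'}+D)$ with no zeros on $S_0$.*

*Proof.* Take $P$ and $N$ from Lemma 2(c). We show, by induction from the bottom, that every twig curve $V$ is a component of $N$. Note that $N\cdot V\le (K_{X'}+D)\cdot V$.

If no curve lies below $V$, the right side is $-1$, so $V$ is a component of $N$. Otherwise the right side is $0$, while $V$ meets a component of $N$ below it. Again $V$ must be a component of $N$.

Hence $P$ has degree zero on all twig curves. By Lemma 1, $P$ is numerically equivalent to a $\mathbb Q$-divisor $\Theta$ supported on $D$, and $\Theta$ is effective by Lemma 4. Since $b_1(X)=0$, we get $K_{X'}+D\sim_{\mathbb Q}\Theta+N$. This divisor is effective and supported on $D$. ∎

**Proposition B.** *Let $\varphi\colon X\to\mathbb P^1$ be a nonconstant morphism with $\varphi^{-1}(\infty)\subset D$. Then $\varphi(S)=\mathbb C$. Moreover, there is at most one $c\in\mathbb C$ such that every component of $\varphi^*(c)$ meeting $S_0$ has multiplicity at least $2$.*

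*Proof.* A connected component of a fibre of $\varphi$ is not negative definite, so if it lies in $D$, it contains $H$. Hence $\varphi^{-1}(\infty)$ is connected and contains $H$, and no other fibre lies in $D$. This proves that $\varphi(S)=\mathbb C$. Note also that $\varphi$ is constant on each component of $E$, since it has no poles there.

A general fibre of $\varphi$ meets $D$, so $\varphi$ is nonconstant on some component $B\ne H$ of $D$. By the tree structure, $\varphi^{-1}(\infty)$ misses the branches below $B$, and it meets $B$ only where $B$ meets its parent. Taking that point as $\infty\in B\cong\mathbb P^1$, we see that $f=\varphi|_B$ is a polynomial, of some degree $d\geq1$.

Suppose that two values $c_1\neq c_2$ have the stated property. A root of $(f-c_1)(f-c_2)$ of multiplicity $k\ge2$ is a root of $f'$ of multiplicity $k-1\ge k/2$. So multiple roots account for at most $2d-2$ of the $2d$ roots, and there are at least two simple roots.

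By Lemma 3 we can choose a simple root $t\in B$, say of $f-c_1$, such that the branch $T$ attached to $B$ at $t$ is empty or blows down to a smooth point. Let $\sigma\colon X\to X_1$ be this blow-down. As $\varphi$ has no poles on $T$, it is constant there and descends to a morphism $\varphi_1$ on $X_1$.

Because the root is simple, the divisor $\varphi_1^*(c_1)$ is, near $t$, a smooth curve of multiplicity one different from $B$. This curve does not come from $D$, since $B$ is the only component of $\sigma(D)$ through $t$. By the assumption on $c_1$, it must come from $E$.

Let $E^*$ be the union of the components of $E$ not contained in $T$. Every component of $\sigma(E^*)$ through $t$ lies in $\varphi_1^{-1}(c_1)$. Hence $\sigma(E^*)$ passes through $t$ and is smooth there. Since $E\cap D=\emptyset$, it follows that $T$ is nonempty and meets $E^*$ in exactly one point.

The connected curve $T$ meets both $D$ and $E$, so it has a component $C$ contained in neither. The curves $T$ and $E^*$ contain no cycles and share only one point, so $T\cup E$ contains no cycle. Thus $C$ meets each connected component of $E$ in at most one point. Also $C$ meets $D$ in exactly one point, by Lemma 1 and the tree structure. So $\rho$ maps $C\setminus D\cong\mathbb C$ homeomorphically onto a closed curve in $S'$, contradicting Lemma 2(b). ∎

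## 5. The canonical cover

Take $\Omega$ from Proposition A. In the total space of the canonical bundle of $S_0$, let $Y_0$ be a connected component of the set of $n$-th roots of $\Omega$. Then $Y_0\to S_0$ is an étale Galois cover with cyclic group $\Gamma\subset\mathbb C^*$. It carries a tautological $2$-form $\omega$ whose $n$-th power is the pullback of $\Omega$. We have
$$\gamma^*\omega=\chi(\gamma)\,\omega\qquad(\gamma\in\Gamma),$$
where $\chi\colon\Gamma\hookrightarrow\mathbb C^*$ is the inclusion. A subscript $\chi$ will denote the $\chi$-eigenspace.

Let $p\colon\bar Y\to X'$ be the normalization of $X'$ in the function field of $Y_0$. Put $Y=p^{-1}(S')$ and $\tilde D=p^{-1}(D)$. The surface $Y$ is affine. It has quotient singularities, because $S'$ does and $p$ is étale over $S_0$.

**Proposition C.** *The group $\Gamma$ is nontrivial, and $H^1(Y,\mathbb C)_\chi\ne0$.*

*Proof.* Let $Q\subset\operatorname{Sing}S'$ be the set of branch points of $Y\to S'$. Suppose $Q=\emptyset$. Then $\omega$ descends locally near each singular point, so all singular points are Gorenstein, hence Du Val. The form $\Omega$ then extends regularly across $E$ to a section of $n(K_X+D)$, contradicting $\bar\kappa(S)=-\infty$. So $Q\neq\emptyset$, and in particular $\Gamma\neq1$.

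Now compute the Euler characteristic of the $\chi$-eigenspace from an equivariant triangulation. A free orbit of cells contains $\chi$ exactly once. A non-free orbit does not contain $\chi$, because $\chi$ is faithful. Since $Y$ is affine, its cohomology vanishes above degree $2$, and clearly $H^0(Y,\mathbb C)_\chi=0$. Therefore
$$\dim H^2(Y,\mathbb C)_\chi-\dim H^1(Y,\mathbb C)_\chi=e(S'\setminus Q)=1-|Q|\le0. \tag{2}$$

Quotient singularities are log terminal, so $\Omega$ is a section of $n(K_X+D+E)$. Logarithmic pluricanonical forms pull back to logarithmic ones, so $\omega$ has at most simple poles along the boundary of an snc completion of $Y_0$. By (Log forms), it gives a nonzero class in $H^2(Y_0,\mathbb C)_\chi$.

The links of the finitely many points of $Y\setminus Y_0$ are rational homology spheres, so $H^2(Y,\mathbb C)=H^2(Y_0,\mathbb C)$. The proposition now follows from (2). ∎

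## 6. Proof of the theorem

Near a point of $\tilde D$, the map $p$ is branched only along the coordinate axes, so it is dominated by a map $(u,v)\mapsto(u^k,v^k)$. This has three consequences:

- $\bar Y$ has only quotient singularities.
- Distinct components of $\tilde D$ lying over the same component of $D$ are disjoint.
- A component of $\tilde D$ is branched over its image only at the nodes of $D$. In particular, every curve over a twig curve is rational, being a cover of $\mathbb P^1$ with at most two branch points.

**Claim.** *There is a surjective morphism $g\colon\bar Y\to\Sigma$ with connected fibres, onto a smooth curve, such that:*

(i) *the numerical class of a fibre is $\Gamma$-invariant;*

(ii) *$g(Y)$ is an affine curve not isomorphic to $\mathbb A^1$.*

*Case 1: $b_1(\bar Y)>0$.* Since $\bar Y$ has rational singularities, the Albanese map of a resolution descends to a nonconstant morphism $a\colon\bar Y\to A$. The group $\Gamma$ acts compatibly on $A$. Choose a nonzero holomorphic $1$-form $\alpha$ on $A$ that is an eigenvector for $\Gamma$. The class
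$$\xi=a^*[\,i\,\alpha\wedge\bar\alpha\,]\in H^2(\bar Y,\mathbb R)$$
is nonzero, nef and $\Gamma$-invariant, and $\xi^2=0$. It has degree zero on a curve exactly when $\alpha$ pulls back to zero on the normalization of that curve.

By invariance and Lemma 1, $\xi$ is the class of $p^*\Theta$ for a nef $\mathbb R$-divisor $\Theta$ supported on $D$. Curves over twig curves are rational, so $\Theta$ has degree zero on twig curves. By Lemma 4, $\Theta$ is effective. Since $\xi$ is nef and $\xi\cdot p^*\Theta=0$, the form $\alpha$ pulls back to zero on every component of $p^*\Theta$.

Let $A_0\subset A$ be the sum of the images of the Jacobians of these components. Then $\alpha|_{A_0}=0$, so $A_0\neq A$. The morphism $\bar Y\to A/A_0$ is therefore nonconstant, and it contracts every component of $p^*\Theta$. As $(p^*\Theta)^2=0$, the Hodge index theorem shows that its image is a curve.

Let $g\colon\bar Y\to\Sigma$ be its Stein factorization. The curve $\Sigma$ has positive genus. By Zariski's lemma, $p^*\Theta$ is a positive combination of whole fibres of $g$. This gives (i). It also shows that some fibre lies in $\tilde D$, which gives (ii).

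*Case 2: $b_1(\bar Y)=0$.* Since $\bar Y$ is a rational homology manifold, there is an equivariant exact sequence
$$0\to H^1(Y,\mathbb C)\to H_2(\tilde D,\mathbb C)\to H^2(\bar Y,\mathbb C).$$
By Proposition C, there is a nonzero, numerically trivial $\mathbb C$-divisor $R$ supported on $\tilde D$ with $\gamma^*R=\chi(\gamma)R$ for all $\gamma\in\Gamma$.

The group $\Gamma$ acts freely on $\operatorname{Supp}R$. Indeed, if $\gamma$ fixes a point of a component of $R$, then it preserves that component, by the disjointness noted above. Comparing coefficients gives $\chi(\gamma)=1$, so $\gamma=1$.

Thus $\operatorname{Supp}R$ is an unramified $\Gamma$-cover of a subcurve of the rational tree $D$, and such a cover is trivial. Let $Z$ be a connected component of $\operatorname{Supp}R$, and let $\gamma$ generate $\Gamma$. As $\Gamma\ne1$, we have $Z\cap\gamma Z=\emptyset$.

The part of $R$ supported on $Z$ is orthogonal to every component of $Z$. So the rational intersection matrix of $Z$ has a nonzero integral kernel vector. Write it as $M-M'$, with $M$ and $M'$ effective and without common components. Changing its sign if necessary, we may assume $M\neq0$. For each component $C$ of $M$ we have $M\cdot C=M'\cdot C\ge0$, so $M$ is nef.

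The nef divisors $M$ and $\gamma M$ are disjoint, so they are numerically proportional by the Hodge index theorem. As $\gamma$ has finite order, $M\equiv\gamma M$. Since $b_1(\bar Y)=0$, we get $kM\sim k\gamma M$ for some $k>0$. These two divisors span a pencil without base points. Its Stein factorization $g$ satisfies (i). At least two fibres of $g$ lie in $\tilde D$, which gives (ii). This proves the claim.

*Conclusion.* By (i), $\Gamma$ permutes the fibres of $g$, so it acts on $\Sigma$. We obtain a nonconstant morphism
$$\varphi\colon X\to X'=\bar Y/\Gamma\to\Sigma/\Gamma .$$
The target is $\mathbb P^1$ because $b_1(X)=0$. By (ii), the curve $\varphi(S)=g(Y)/\Gamma$ omits a point, which we call $\infty$. Proposition B then gives $\varphi(S)=\mathbb C$.

A connected finite cover of $\mathbb C$ with at most one branch point is isomorphic to $\mathbb A^1$. So by (ii), the Galois cover $g(Y)\to\mathbb C$ has two distinct branch points $c_1,c_2$, with ramification indices $r_1,r_2\ge2$. The pullback of $c_j$ to $Y$ is divisible by $r_j$. Since $Y_0\to S_0$ is étale, every component of $\varphi^*(c_j)$ meeting $S_0$ has multiplicity divisible by $r_j$, for $j=1,2$. This contradicts Proposition B and proves the theorem. ∎
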